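# Estimation of the duration distribution and the memory parameter of the infinite-source model with arbitrary arrivals

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the infinite-source model, or $G/G/\infty$ queue, one observes when sessions start and end, but not which end belongs to which start. Existing estimators of the duration distribution rely on a stochastic model for the arrivals. We show that none is needed. Suppose only that the number of arrivals in $[0,T]$ is at most of order $T$, and that a number of order $T$ of the arrival epochs are isolated. Then every duration distribution with finite mean can be estimated at the rate $T^{-1/2}$. A tail index $\alpha\in(1,2)$, which is the memory parameter of the model, can be estimated at the optimal rate for directly observed durations. The results cover all stationary ergodic arrival processes of finite positive intensity, as well as periodic and non-stationary arrivals. For $\alpha<1$, consistent estimation of the distribution can be impossible.

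## 1. Introduction

Let sessions start at times $t_1\le t_2\le\cdots$ and have independent durations $\eta_1,\eta_2,\dots$ with distribution function $G$. The number of sessions in progress is
$$
X(t)=\sum_\ell \mathbf 1_{\{t_\ell\le t<t_\ell+\eta_\ell\}},\qquad t\ge0. \tag{1.1}
$$
This is the $G/G/\infty$ queue, a standard model for internet traffic at the flow level. Its path reveals the arrival times and the departure times, but not the matching between them. The statistical problem is to recover $G$, and especially its tail $\bar G=1-G$, from a path on $[0,T]$.

If the arrivals are Poisson and $\bar G$ is regularly varying with index $-\alpha$, then $X$ has long memory with Hurst index $(3-\alpha)/2$. Faÿ, Roueff and Soulier [6] proved that a wavelet estimator of $\alpha$ is then consistent. When $1<\alpha<2$ and $\bar G(t)=ct^{-\alpha}\{1+O(t^{-\beta})\}$, their rate is $T^{-\gamma/(2\gamma+\alpha)}$ with $\gamma=\beta\wedge(2-\alpha)$, up to a logarithm if $\beta=2-\alpha$. For observed durations, the optimal rate is $T^{-\beta/(2\beta+\alpha)}$ (Hall and Welsh [12]). They asked whether the loss is due to the estimator or to the data.

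The Poisson assumption is a more serious limitation. Measured arrivals show scaling behaviour and non-stationarity of their own (Feldmann *et al.* [7], Karagiannis *et al.* [13]). The Hurst index of $X$ may then reflect the arrivals, and estimating it need not say anything about $\alpha$.

Work on the estimation of $G$ also depends on a model for the arrivals. The Poisson case was studied by Brown [5], Blanghaps *et al.* [3] and Goldenshluger [8, 9]. Schweer and Wichelhaus [16] proved a functional central limit theorem in discrete time, for independent and identically distributed batches. They require $\sum_k\bar G(k)^{1/2}<\infty$, which excludes long memory. Goldenshluger and Koops [10] obtained deconvolution rates for Poisson arrivals with a known varying intensity. Closest in scope is Brillinger [4], who identified and estimated $G$ in the stationary $G/G/\infty$ queue by cross-spectral analysis; see also Wichelhaus and Langrock [18]. That method needs stationarity and weak dependence, and it divides by the spectral density of the arrivals.

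In this paper the arrival times are an arbitrary sequence, subject to two counting conditions. Our main result is that $G$ can be estimated at the rate $T^{-1/2}$ whenever it has a finite mean (Theorem 4.1). No smoothness is required, and the system may never empty after its first arrival. We then estimate $\alpha\in(1,2)$ at the Hall–Welsh rate (Theorem 5.1). This answers the question of [6] for continuous observation in the stable case, without the Poisson assumption. We also show that the moment condition cannot be weakened to allow $\alpha<1$, and that the constant in the first result cannot be polynomial in the load.

The method is as follows. A product $\prod_\ell F(t_\ell+\eta_\ell)$ is symmetric in the departure times, so it can be computed without the matching. Its expectation is a product over sessions. We choose $F$ so that the factor of one given session has mean zero, while the means of the others stay away from zero. The product is then correlated with the duration of that session and with no other single duration. It thus serves as a substitute for the missing label.

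Section 2 contains the assumptions, and Section 3 studies these products. The estimators of $G$ and $\alpha$ are treated in Sections 4 and 5. Three technical lemmas are proved in the Appendix.

## 2. Basic properties of the model

### 2.1. Assumptions

Let $0\le t_1\le\dots\le t_n\le T$ be the arrival times, and put
$$
d_\ell=t_\ell+\eta_\ell,\qquad A=\sum_\ell\delta_{t_\ell},\qquad D=\sum_\ell\delta_{d_\ell}.
$$
We observe $A$ and the restriction of $D$ to $[0,T]$. If $G$ is continuous, this is almost surely the same as observing $X$ on $[0,T]$. An *epoch* is an atom of $A$, and several sessions may share an epoch. Fix $\kappa\in(0,1]$. An epoch is *isolated* if its distance from every other epoch is at least $\kappa$.

**Assumption 1.** The arrival times are non-random, $n\le T/\kappa$, and at least $\kappa T$ epochs are isolated.

**Assumption 2.** The variables $\eta,\eta_1,\eta_2,\dots$ are positive and independent. Their common distribution $G$ belongs to a class $\mathcal G$ such that
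$$
\rho(r):=\sup_{G\in\mathcal G}\mathbb E\big[(1+\eta)\mathbf 1_{\{\eta>r\}}\big]\to0\qquad\text{as }r\to\infty .
$$

Any single distribution with finite mean forms such a class. Put $\mu=\sup_{\mathcal G}\mathbb E\eta$.

Throughout, $T$ is large enough, and $c,C$ are positive constants depending only on $\kappa$ and $\mathcal G$ unless stated otherwise. All limits are uniform in $G\in\mathcal G$ and in the arrival sequence. In particular, $Z_T=O_P(r_T)$ means that $\lim_{\lambda\to\infty}\limsup_{T}\sup\mathbb P(|Z_T|>\lambda r_T)=0$, the supremum being over both.

**Example 2.1.** Random arrivals that are independent of the durations are handled by conditioning. Assumption 1 holds for some $\kappa$, with probability tending to one, in each of the following cases.

- The arrivals form a stationary ergodic point process of finite positive intensity. This follows from the ergodic theorem, since every epoch is isolated for small enough $\kappa$. Batches and long memory are allowed.
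- The arrivals form a Poisson or Cox process whose intensity lies between two positive constants and is otherwise arbitrary.
- The arrivals are periodic, as in the error duration model of Parke [14].

**Remark 2.1.** The constant $\kappa$ need not be known. One may use $\kappa=1/j$, where $j$ is the smallest integer for which the observed arrivals satisfy Assumption 1.

**Remark 2.2.** In [6], session $\ell$ contributes a random rate $U_\ell$ to (1.1). Suppose that $U_\ell>0$, that $G$ is continuous and that the $t_\ell$ are distinct. Then the upward and downward jumps of the path give $A$ and $D$. Our results therefore apply with no further condition on the rates.

### 2.2. Regular epochs

Assumption 1 allows arbitrarily crowded stretches of time, which we shall avoid. Let $K=16/\kappa^3$. Let $I$ be the set of isolated epochs $\tau\le T-\sqrt T$ such that
$$
A([\tau-r,\tau+r])\le K(1+r)\qquad\text{for all }r\ge0. \tag{2.1}
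$$
For $x\ge0$, define $M_\tau(x)=1+\mathbb EX(\tau+x)$ and
$$
v_T(x)=\min\Big\{1+x,\ \frac1T\sum_{k\ge0}A([k,k+1))^2\Big\}\ \ge\ \kappa .
$$
Since $X(t)$ is a sum of independent indicators, $\|1+X(\tau+x)\|_2\le2M_\tau(x)$.

**Lemma 2.1.** *We have $\kappa T/2\le\#I\le T/\kappa$. For $\tau\in I$ and $r\ge0$,*
$$
\sum_{t_\ell\le\tau}\bar G(\tau+r-t_\ell)\le K\rho(r),\qquad
\sum_{t_\ell<\tau-r}\bar G(\tau-t_\ell)\le K\rho(r),\qquad
\sum_{|t_\ell-\tau|\ge r}e^{-|t_\ell-\tau|}\le2Ke^{-r/2}. \tag{2.2}
$$
*Moreover, for $x\ge0$,*
$$
\sum_{\tau\in I}M_\tau(x)\le CT,\qquad\sum_{\tau\in I}M_\tau(x)^2\le CTv_T(x). \tag{2.3}
$$

*Proof.* For each isolated epoch that violates (2.1), choose a violating interval. This finite family has a subfamily with the same union that covers no point more than twice. A violating interval $J$ of radius $r$ contains at most $1+2r/\kappa\le2A(J)/(K\kappa)$ isolated epochs. Hence at most $4n/(K\kappa)\le\kappa T/4$ isolated epochs violate (2.1). At most $1+\sqrt T/\kappa$ exceed $T-\sqrt T$. This proves the lower bound on $\#I$, and the upper bound follows from $\#I\le n$.

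The first two sums in (2.2) are at most $\mathbb E[A([\tau-\eta,\tau])\mathbf 1_{\{\eta>r\}}]\le K\rho(r)$. The third is at most $\int_r^\infty K(1+s)e^{-s}\,ds$.

The points of $I$ are $\kappa$-separated, so each session contributes at most $1+\mu/\kappa$ to $\sum_\tau\mathbb EX(\tau+x)$. This gives the first part of (2.3). By (2.1) and (2.2), $M_\tau(x)\le C(1+x)$, whence $\sum_\tau M_\tau(x)^2\le CT(1+x)$. Finally, for $t\in[k,k+1)$,
$$
\mathbb EX(t)\le\sum_{j\ge0}\bar G((j-1)_+)\,A([k-j,k-j+1)).
$$
Each unit interval contains at most $1+1/\kappa$ points of $I+x$. Young's convolution inequality therefore gives the other bound. ∎

## 3. Generating functions

### 3.1. Definition and factorization

Put $q(y)=e^{-y}\mathbf 1_{\{y\le\sqrt T\}}$ for $y>0$, and $z=\mathbb Eq(\eta)$. By Jensen's inequality, $z_0\le z<1$, where $z_0=e^{-\mu}/2$. For $\tau\in I$, $0\le x\le\sqrt T$ and complex $\zeta\ne0$, $w\ne\zeta$, define
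$$
W_\tau(\zeta,w)=\Big(-\frac\zeta2\Big)^{X(\tau)}\Big(1-\frac w\zeta\Big)^{-A((\tau+x,T])}
\prod_{\ell:\,d_\ell>\tau}\Big(1-\frac{q(d_\ell-\tau)+w\mathbf 1_{\{d_\ell>\tau+x\}}}{\zeta}\Big). \tag{3.1}
$$
This function is observed, because each of the $X(T)$ departures after $T$ contributes the factor $1-w/\zeta$.

Distributing the first two terms of (3.1) among the sessions gives $W_\tau=\prod_\ell F_\ell$, where, with $y=d_\ell-\tau$,
$$
F_\ell=\begin{cases}
1, & t_\ell\le\tau,\ y\le0,\\
\tfrac12\{q(y)+w\mathbf 1_{\{y>x\}}-\zeta\}, & t_\ell\le\tau,\ y>0,\\
1-\{q(y)+w\mathbf 1_{\{y>x\}}\}/\zeta, & \tau<t_\ell\le\tau+x,\\
1-q(y)/(\zeta-w), & t_\ell>\tau+x .
\end{cases} \tag{3.2}
$$
The factors are independent, and at $w=0$ they do not depend on $x$. To *delete* a session will mean to replace its factor by 1.

Let $m_\tau=A(\{\tau\})\le K$, and define
$$
a_\tau(\zeta)=(-\partial_\zeta)^{m_\tau-1}W_\tau(\zeta,0),\qquad
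b_\tau(\zeta,x)=(-\partial_\zeta)^{m_\tau-1}\partial_wW_\tau(\zeta,0).
$$

**Lemma 3.1.** *For $|\zeta-z|\le z_0/4$ and $0\le x\le x'\le\sqrt T$,*
$$
|a_\tau(\zeta)|+|a_\tau'(\zeta)|+|a_\tau''(\zeta)|\le C(3/4)^{X(\tau)},\qquad
|b_\tau(\zeta,x)|+|\partial_\zeta b_\tau(\zeta,x)|\le C\{1+X(\tau+x)\}, \tag{3.3}
$$
$$
|b_\tau(\zeta,x')-b_\tau(\zeta,x)|\le C(3/4)^{X(\tau)}\,(A+D)((\tau+x,\tau+x']). \tag{3.4}
$$
*The same bounds hold after deleting any sessions with $t_\ell\ne\tau$, if $X$ counts only the remaining ones.*

*Proof.* Let $w=0$ and $|\zeta-z|\le z_0/2$. A session in progress at $\tau$ has $|F_\ell|\le3/4$, and a later session has $|F_\ell-1|\le Ce^{-(t_\ell-\tau)}$. By (2.2), the product of all the factors, or of all but one, is at most $C(3/4)^{X(\tau)}$ in modulus.

Next, $|\partial_wF_\ell|$ is at most $C\mathbf 1_{\{d_\ell>\tau+x\}}$ if $t_\ell\le\tau+x$, and at most $Ce^{-(t_\ell-\tau)}$ otherwise. When $x$ is replaced by $x'$, this derivative changes only if $t_\ell$ or $d_\ell$ lies in $(\tau+x,\tau+x']$.

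The product rule now gives the stated bounds for $W_\tau$ and $\partial_wW_\tau$. Cauchy's inequalities extend them to derivatives in $\zeta$ of order at most $K+1$ on the smaller disc. ∎

### 3.2. Moments

Let $\mathcal F_\tau=\sigma(\eta_\ell:t_\ell\ne\tau)$ and
$$
Z_\tau(x)=b_\tau(z,x)+\bar G(x)\,a_\tau'(z).
$$
The next lemma is the basis of the method.

**Lemma 3.2.** *For $\tau\in I$ and $0\le x\le\sqrt T$,*
$$
\mathbb E[a_\tau(z)\mid\mathcal F_\tau]=\mathbb E[Z_\tau(x)\mid\mathcal F_\tau]=0,\qquad \mathbb Ea_\tau'(z)\le-c .
$$
*The two identities persist after deleting any non-random set of sessions with $t_\ell\ne\tau$.*

*Proof.* By (3.2),
$$
\mathbb E[W_\tau(\zeta,w)\mid\mathcal F_\tau]=\Big(\frac{z+w\bar G(x)-\zeta}{2}\Big)^{m_\tau}\prod_{t_\ell\ne\tau}F_\ell .
$$
Its derivative of order $m_\tau-1$ in $\zeta$ vanishes on the line $\zeta=z+w\bar G(x)$. Evaluating at $w=0$ gives the first identity, and differentiating along the line gives the second. We also obtain
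$$
-\mathbb Ea_\tau'(z)=m_\tau!\,2^{-m_\tau}\prod_{t_\ell\ne\tau}\mathbb EF_\ell(z,0). \tag{3.5}
$$

Let $s=|t_\ell-\tau|\ge\kappa$. If $t_\ell>\tau$, then $q(s+\eta)\le e^{-s}q(\eta)$, so $\mathbb EF_\ell(z,0)\ge1-e^{-s}$.

If $t_\ell<\tau$, put $J=\mathbb E[q(\eta)\mathbf 1_{\{\eta>s\}}]$. Then $z\le G(s)+J$, and $q(\eta-s)\ge e^sq(\eta)$ on $\{\eta>s\}$. Hence
$$
2\,\mathbb EF_\ell(z,0)\ge2G(s)+e^sJ-z\ge G(s)+(e^s-1)J\ge\kappa z .
$$
In this case we also have $\mathbb EF_\ell(z,0)\ge1-\frac32\bar G(s)$.

Thus all the expectations in the product (3.5) lie in $[c,1]$, and their distances from 1 sum to at most $C$ by (2.2). The product is therefore bounded below. ∎

Define the observed sums
$$
S_0(\zeta)=\sum_{\tau\in I}a_\tau(\zeta),\qquad S_1(\zeta,x)=\sum_{\tau\in I}b_\tau(\zeta,x).
$$

**Lemma 3.3.** *For $0\le x\le\sqrt T$,*
$$
\mathbb ES_0(z)^2\le CT,\qquad \mathbb E\Big(\sum_{\tau\in I}Z_\tau(x)\Big)^2\le CTv_T(x),\qquad \mathbb E|S_0'(z)-\mathbb ES_0'(z)|=o(T).
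$$

*Proof.* Let $\tau'<\tau$ be in $I$, and omit $x$ from the notation. Let $E$ be the event that a session started at $\tau'$ is in progress at $\tau$, so that $\mathbb P(E)\le K\bar G(\tau-\tau')$. Let $Z_\tau^\circ$ and $X^\circ$ be obtained by deleting the sessions started at $\tau'$.

Outside $E$ we have $Z_\tau=Z_\tau^\circ$. Since $Z_\tau^\circ$ is $\mathcal F_{\tau'}$-measurable, Lemma 3.2 gives $\mathbb E[Z_{\tau'}Z_\tau^\circ]=0$. Moreover, $X\le K+X^\circ$, and $X^\circ$ is independent of $E$. By (3.3) and the Cauchy–Schwarz inequality,
$$
|\mathbb E[Z_{\tau'}Z_\tau]|=|\mathbb E[Z_{\tau'}(Z_\tau-Z_\tau^\circ)\mathbf 1_E]|\le C\bar G(\tau-\tau')M_{\tau'}M_\tau .
$$
We also have $\mathbb EZ_\tau^2\le CM_\tau^2$ and $\sum_{\tau'\in I\setminus\{\tau\}}\bar G(|\tau-\tau'|)\le2\mu/\kappa$. The second bound of the lemma now follows from $2M_{\tau'}M_\tau\le M_{\tau'}^2+M_\tau^2$ and (2.3). The same argument, with $M_\tau$ replaced by 1, gives the first.

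For the third, delete from $W_\tau$ all sessions with $|t_\ell-\tau|>r$. On the disc $|\zeta-z|\le z_0/2$, this changes $W_\tau(\zeta,0)$ by at most $Ce^{-r/2}$, unless a deleted session is in progress at $\tau$. By (2.2), the latter event has probability at most $K\rho(r)$. Hence $a_\tau'(z)$ changes by at most $C\{\rho(r)+e^{-r/2}\}$ in $L^1$.

The modified variables are bounded, and those with indices more than $2r$ apart are independent. Thus
$$
\mathbb E|S_0'(z)-\mathbb ES_0'(z)|\le CT\{\rho(r)+e^{-r/2}\}+C\sqrt{T(1+r)} .
$$
Take $r=\sqrt T$. ∎

## 4. Estimation of the duration distribution

### 4.1. The estimator

Lemma 3.2 says that $z$ is a zero of $\mathbb ES_0$, and that $\bar G(x)=-\mathbb ES_1(z,x)/\mathbb ES_0'(z)$. There may be other zeros, so we need a rough preliminary estimate of $z$.

Let $L=\lceil\sqrt{\log T}\,\rceil$, and list $I$ as $\tau_1<\tau_2<\cdots$. Among the intervals $(\tau_{jL},\tau_{(j+1)L}]$, keep those of length at most $6L/\kappa$, and call them $J_1,\dots,J_B$ in increasing order. Let $\tilde z$ be the unique positive solution of
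$$
\Phi(\zeta):=\frac1B\sum_{i=1}^B\zeta^{-A(J_i)}\exp\Big(-\int_{J_i}X(t)\,dt\Big)=1. \tag{4.1}
$$
Lemma A.1 shows that $\tilde z-z\to0$ in probability. Reading a Laplace transform from perturbed block sums goes back to Bártfai's solution of the stochastic geyser problem [1].

Let $\hat z$ be the positive zero of $S_0$ nearest to $\tilde z$, and set
$$
\hat G(x)=1+\frac{S_1(\hat z,x)}{S_0'(\hat z)},\qquad0\le x\le\sqrt T. \tag{4.2}
$$
Put $\hat G(x)=1$ if $x>\sqrt T$ or if (4.2) is undefined. The estimator uses no knowledge of $\mathcal G$.

### 4.2. Rate of convergence

**Theorem 4.1.** *Let Assumptions 1 and 2 hold. There are events $\Omega_T$, not depending on $x$, such that $\mathbb P(\Omega_T)\to1$ and*
$$
\mathbb E\big[|\hat G(x)-G(x)|\mathbf 1_{\Omega_T}\big]\le C\sqrt{v_T(x)/T}\qquad\text{for all }x\ge0. \tag{4.3}
$$
*Moreover, for every fixed $x_0$,*
$$
\sup_{0\le x\le x_0}|\hat G(x)-G(x)|=O_P(T^{-1/2}). \tag{4.4}
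$$

**Remark 4.1.** The rate $T^{-1/2}$ is that of the empirical distribution function of the unobserved durations. If the arrival counts in unit intervals have a bounded mean square, then $v_T$ is bounded and the right-hand side of (4.3) is $O(T^{-1/2})$ on the whole half-line.

*Proof of Theorem 4.1.* By Lemmas 2.1, 3.1 and 3.2, there are constants $c_1>0$ and $\varepsilon\in(0,z_0/12)$ such that $\mathbb ES_0'(z)\le-4c_1T$, and $3\varepsilon|S_0''|\le c_1T$ on $[z-3\varepsilon,z+3\varepsilon]$. Define
$$
\Omega_T=\{|\tilde z-z|\le\varepsilon,\ \ S_0'(z)\le-2c_1T,\ \ |S_0(z)|\le\varepsilon c_1T/2\}.
$$
Lemmas 3.3 and A.1 give $\mathbb P(\Omega_T)\to1$.

On $\Omega_T$, we have $S_0'\le-c_1T$ on $[z-3\varepsilon,z+3\varepsilon]$. So $S_0$ has exactly one zero in this interval, at distance at most $|S_0(z)|/(c_1T)\le\varepsilon/2$ from $z$. This zero is within $3\varepsilon/2$ of $\tilde z$, while every other zero is more than $2\varepsilon$ away. It therefore equals $\hat z$, and Lemma 3.3 gives
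$$
\|(\hat z-z)\mathbf 1_{\Omega_T}\|_2\le CT^{-1/2}.
$$

For $x\le\sqrt T$, we have $\hat G(x)-G(x)=\{S_1(\hat z,x)+\bar G(x)S_0'(\hat z)\}/S_0'(\hat z)$. By (3.3), on $\Omega_T$,
$$
|\hat G(x)-G(x)|\le\frac CT\Big|\sum_{\tau\in I}Z_\tau(x)\Big|+\frac CT|\hat z-z|\sum_{\tau\in I}\{1+X(\tau+x)\}. \tag{4.5}
$$
The last sum has $L^2$ norm at most $CT$, by (2.3). Lemma 3.3 and the Cauchy–Schwarz inequality give (4.3). For $x>\sqrt T$, the error is $\bar G(x)\le\mu/\sqrt T$.

For $x\le x_0$, we have $X(\tau+x)\le X(\tau)+K(1+x_0)$. The second term of (4.5) is thus $O_P(T^{-1/2})$ uniformly in $x\le x_0$. So is the first, by Lemma A.2. ∎

### 4.3. Two limitations

The finite mean cannot be replaced by a moment of order less than one. The following statement is a one-sided version of the deletion tolerance of perturbed lattices, due to Peres and Sly [15]. The proof uses their device of shifting points along a random chain.

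**Proposition 4.2.** *Let $t_\ell=\ell$ for $\ell\ge1$, and let $0<\alpha<1$. Let $G$ have density $g(y)=\alpha(1+y)^{-1-\alpha}$ on $(0,\infty)$, and let $G^+$ be the law of $\eta+1$. The laws of $D$ on the whole half-line under $G$ and $G^+$ are not mutually singular. In particular, no estimator of $G(1)$ is consistent under both.*

*Proof.* Under $G^+$, the measure $D$ has the same law as $\sum_{\ell\ge2}\delta_{d_\ell}$ has under $G$. Work under $G$. For $i\ge0$, take $\gamma_i$ uniform on $\{2^i,\dots,2^{i+1}-1\}$ and $V_i$ uniform on $[2^{i+2},2^{i+3}]$, all independently.

In $(d_\ell)_{\ell\ge1}$, replace $d_{\gamma_i}$ by $V_i$ for every $i\ge0$. In $(d_\ell)_{\ell\ge2}$, replace $d_{\gamma_i}$ by $V_{i-1}$ for every $i\ge1$. Since $\gamma_0=1$, the two modified sequences define the same point measure. It suffices to show that the law of each is absolutely continuous with respect to the law of the unmodified sequence.

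For $\ell$ in the $i$th dyadic block, the density of $V_i$ or $V_{i-1}$ is at most $C2^{i\alpha}g(\cdot-\ell)$. The likelihood ratio of the block is thus an average of $2^i$ independent variables with mean 1 and second moment at most $C2^{i\alpha}$. Its second moment is at most $1+C2^{-i(1-\alpha)}$. The product over the blocks is an $L^2$-bounded martingale, which proves absolute continuity.

A consistent estimator would converge almost surely along a subsequence under both laws, to different limits. This would make the laws singular. ∎

The constant obtained in Theorem 4.1 grows rapidly with the load. For general arrivals, polynomial growth is impossible. We use the two-point bound (Tsybakov [17], Theorem 2.2): if the Kullback divergence between two laws is at most $C$, then every test between them errs with probability at least $e^{-C}/4$ under one of them.

**Proposition 4.3.** *Fix $m\ge1$, and let $2^m$ sessions start at each positive integer time, so that Assumption 1 holds with $\kappa=2^{-m}$. There is $c_m>0$ such that, for every large odd $M$ and some $x\le M$,*
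$$
\liminf_{T\to\infty}\ \inf_{\check G}\ \sup_{G:\,G(M)=1}\mathbb P\big(\sqrt T\,|\check G(x)-G(x)|\ge c_mM^{m/2-1}\big)\ge c_m ,
$$
*where the infimum is over all estimators.*

*Proof.* Constants here depend only on $m$. Fix a smooth $\varphi\ge0$, supported in $[1/4,3/4]$ and symmetric about $1/2$, with $\varphi(1/2)>0$. Let $g(y)$ be the multiple of $\varphi(y/M)$ that sums to 1 over the integers. By symmetry, $g_\varepsilon(y)=g(y)\{1+\varepsilon(-1)^y\}$ is also a probability mass function for $0\le\varepsilon\le1$. The two distribution functions differ by at least $c\varepsilon/M$ at one of the points $(M\pm1)/2$.

Split the sessions into groups, the $b$th group having $\binom mi$ sessions starting at $b+i$ for $0\le i\le m$. A bounded number of sessions are left over near $0$ and $T$. Reveal their durations, which costs $O(\varepsilon^2)$ in divergence. Also reveal the unordered departure times of each group.

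Let $s_1,\dots,s_N$, with $N=2^m$, be the starting offsets in a group. Then
$$
\sum_j(-1)^{s_j}s_j^{\,k}=0,\qquad0\le k<m. \tag{4.6}
$$
The departure offsets, in random order, have mass function $p_\varepsilon=p_0+\varepsilon\dot p+O(\varepsilon^2p_0)$. Here $|\dot p|\le Np_0$ and
$$
\dot p(y)=\frac1{N!}\sum_{i}(-1)^{y_i}\sum_{\pi}(-1)^{s_{\pi(i)}}\prod_{l}g(y_l-s_{\pi(l)}),
$$
where $\pi$ runs over the permutations of $\{1,\dots,N\}$.

Expand the product in the offsets by Taylor's formula to order $m-1$. The remainder is $O(M^{-N-m})$. Sum a monomial of degree less than $m$ over the permutations with $\pi(i)=j$. The result is a power of $s_j$ times a symmetric polynomial in the other offsets. The latter is a polynomial in the power sums $\sum_ls_l^k-s_j^k$. So the result is a fixed polynomial of degree less than $m$ evaluated at $s_j$, and it cancels by (4.6).

Since $\dot p$ is supported on $O(M^N)$ points, $\sum_y|\dot p(y)|\le CM^{-m}$. Therefore $\chi^2(p_\varepsilon,p_0)\le C(\varepsilon^2M^{-m}+\varepsilon^4)$. With $\varepsilon=M^{m/2}T^{-1/2}$, the total Kullback divergence is at most $C+o(1)$, and the two-point bound applies. ∎

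## 5. Estimation of the memory parameter

Fix $1<\alpha_0<\alpha_1<2$, $\beta>0$ and $R>1$. Let $\mathcal H$ be the class of distributions such that, for some $\alpha\in[\alpha_0,\alpha_1]$ and $c_G\in[1/R,R]$,
$$
|\bar G(t)-c_Gt^{-\alpha}|\le Rt^{-\alpha-\beta},\qquad t\ge1. \tag{5.1}
$$
This class satisfies Assumption 2, and we take $\mathcal G=\mathcal H$. Under Assumption 1, the variance of $\int_0^TX$ is of order $T^{3-\alpha}$. So $(3-\alpha)/2$ is the Hurst index of $X$ *given the arrivals*.

### 5.1. Wavelet coefficients

As in [6], we work with wavelet coefficients. We first regress them on the arrivals, and then use covariances between distinct coefficients in place of variances.

Let the scale $h$ lie in $[T^\delta,T^{1-\delta}]$, for a fixed $\delta>0$. Put $\Lambda(u)=(1-|u|)_+$ and $f_k(t)=\Lambda(t/h-k)$. Up to normalization,
$$
Y_k=\int f_k'(t)X(t)\,dt=\sum_\ell\{f_k(d_\ell)-f_k(t_\ell)\}
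$$
is a Haar coefficient of $X$. Let $\mathcal K$ be the set of integers $k$ such that $(k+10)h\le T$ and $|kh-\tau|\le h/2$ for some $\tau\in I$. Let $\mathcal K^+=\mathcal K+\{0,\dots,9\}$. The vector $Y=(Y_k)_{k\in\mathcal K^+}$ is observed. By (2.1),
$$
A([(k-1)h-y,(k+1)h])\le C(h+y),\qquad k\in\mathcal K^+,\ y\ge0. \tag{5.2}
$$

Let $\theta(y)$ be the vector with coordinates $\sum_\ell\{f_k(t_\ell+y)-f_k(t_\ell)\}$, $k\in\mathcal K^+$. Then $\mathbb EY=\int\theta\,dG$. This vector belongs to the known set
$$
\Theta=\Big\{\int\theta\,dG':\ G'\text{ a distribution on }[0,\infty),\ \ 1-G'(t)\le2Rt^{-\alpha_0}\text{ for all }t>0\Big\}.
$$
The set $\Theta$ is convex. It is compact, because $\theta$ is bounded and continuous and the admissible $G'$ form a weakly compact set. Let $\hat\theta$ be the Euclidean projection of $Y$ on $\Theta$, and put
$$
\hat C_r=-\sum_{k\in\mathcal K}(Y_k-\hat\theta_k)(Y_{k+r}-\hat\theta_{k+r}),\qquad r\in\{3,9\}.
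$$

Write $p_{\ell k}=\mathbb Ef_k(d_\ell)$. Since $f_kf_{k+r}=0$, we have $\operatorname{cov}(Y_k,Y_{k+r})=-\sum_\ell p_{\ell k}p_{\ell,k+r}$. Lemma A.3 shows that
$$
\mathbb E\Big|\hat C_r-\sum_{k\in\mathcal K}\sum_\ell p_{\ell k}\,p_{\ell,k+r}\Big|\le C\sqrt{Th^{-\alpha}}. \tag{5.3}
$$

### 5.2. The estimator

Put $u_{\ell k}=k-t_\ell/h$, and note that $p_{\ell k}=0$ unless $u_{\ell k}>-1$. For $\alpha'\in[1,2]$ and $s>2$, define
$$
\pi_{\alpha'}(s)=\alpha'\int\Lambda(v-s)v^{-\alpha'-1}\,dv,\qquad
P_r(\alpha')=\sum_{k\in\mathcal K}\ \sum_{\ell:\,u_{\ell k}>-1}p_{\ell k}\,\pi_{\alpha'}(u_{\ell k}+r).
$$
Let $\hat P_r$ be defined in the same way, with $p_{\ell k}$ replaced by
$$
\hat p_{\ell k}=f_k(t_\ell)+\int_0^\infty f_k'(t_\ell+y)\{1-\hat G(y)\}\,dy .
$$
Let $\hat\alpha(h)$ be the smallest minimizer on $[1,2]$ of the contrast
$$
\big|\hat C_3\hat P_9(\alpha')-\hat C_9\hat P_3(\alpha')\big|. \tag{5.4}
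$$
Finally, set
$$
\hat\alpha=\hat\alpha(2^{\hat\jmath}),\qquad \hat\jmath=\Big\lfloor\frac{\log_2T}{2\beta+\hat\alpha(T^{1/4})}\Big\rfloor .
$$

### 5.3. Rate of convergence

**Theorem 5.1.** *Let Assumption 1 hold. Uniformly over $G\in\mathcal H$ and over the arrivals,*
$$
T^{\beta/(2\beta+\alpha)}(\hat\alpha-\alpha)=O_P(1).
$$
*This rate is optimal for every arrival sequence satisfying Assumption 1: there is $c>0$ such that*
$$
\liminf_{T\to\infty}\ \inf_{\check\alpha}\ \sup_{G\in\mathcal H}\mathbb P\big(T^{\beta/(2\beta+\alpha)}|\check\alpha-\alpha|\ge c\big)\ge c,
$$
*even if the estimator $\check\alpha$ may use all the durations.*

**Remark 5.1.** We have $\sum_k|p_{\ell k}-f_k(t_\ell)|\le4\mu/h$. So if $\beta\le1$, the proof below also works with $\hat p_{\ell k}=f_k(t_\ell)$, and $\hat G$ is not needed. If the durations are known to be exactly Pareto, Theorem 4.1 directly gives the rate $T^{-1/2}$ for $\alpha$.

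*Proof of Theorem 5.1.* Put $\varepsilon_h=h^{-\beta}+\sqrt{h^\alpha/T}$. We first show that $\hat\alpha(h)-\alpha=O_P(\varepsilon_h)$.

For $u_{\ell k}>-1$, integration by parts and (5.1) give
$$
p_{\ell,k+r}=\int\Lambda'(v-u_{\ell k}-r)\,\bar G(hv)\,dv=c_Gh^{-\alpha}\{\pi_\alpha(u_{\ell k}+r)+O(h^{-\beta})\}.
$$
Since $\sum_kp_{\ell k}\le1$, it follows from (5.3) that
$$
\frac{\hat C_r}{c_Gh^{-\alpha}T}=\frac{P_r(\alpha)}T+O_P(\varepsilon_h). \tag{5.5}
$$

The formula for $\hat p_{\ell k}$, with $G$ in place of $\hat G$, gives $p_{\ell k}$. Its integrand vanishes for $y>h(u_{\ell k}+1)$. Hence, by (4.3),
$$
\mathbb E[|\hat p_{\ell k}-p_{\ell k}|\mathbf 1_{\Omega_T}]\le C\sqrt{h(u_{\ell k}+2)/T}.
$$
We also have $\pi_{\alpha'}(u_{\ell k}+r)\le C(u_{\ell k}+2)^{-2}$. For fixed $\ell$, the $u_{\ell k}$ lie in a translate of the integers. Summing over $k$ and $\ell$, we get
$$
\sup_{\alpha'\in[1,2]}|\hat P_r(\alpha')-P_r(\alpha')|/T=O_P\big(\sqrt{h/T}\big)=O_P(\varepsilon_h). \tag{5.6}
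$$

We now check that the contrast identifies $\alpha$. Clearly $P_r(\alpha')\le CT$. Consider a session starting at some $\tau\in I$ with $\tau\le T-11h$. There is $k\in\mathcal K$ with $|u_{\ell k}|\le1/2$, and then $p_{\ell k}\ge G(h/4)/4\ge1/8$. There are at least $cT$ such sessions, so $P_r(\alpha')\ge cT$.

Let $\lambda_r$ be the probability measure on $(1,\infty)$ with density proportional to
$$
v^{-\alpha'-1}\sum_{k\in\mathcal K}\sum_\ell p_{\ell k}\Lambda(v-u_{\ell k}-r).
$$
Differentiation gives
$$
\frac{d}{d\alpha'}\log\frac{P_3(\alpha')}{P_9(\alpha')}=\int\log v\,\lambda_9(dv)-\int\log v\,\lambda_3(dv).
$$
The measure $\lambda_9$ is carried by $[7,\infty)$. In $\lambda_3$, the terms with $u_{\ell k}\le2$ are carried by $[1,6]$. The remaining $p_{\ell k}$ come from durations exceeding $h$, so their sum is at most $n\bar G(h)=o(T)$. Since $v^{-\alpha'-1}\log v$ is bounded, the derivative is at least $\log(7/6)-o(1)$, uniformly in $\alpha'$. Consequently,
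$$
T^{-2}|P_3(\alpha)P_9(\alpha')-P_9(\alpha)P_3(\alpha')|\ge c|\alpha'-\alpha|. \tag{5.7}
$$
By (5.5) and (5.6), the contrast (5.4) divided by $c_Gh^{-\alpha}T^2$ differs from the left-hand side of (5.7) by $O_P(\varepsilon_h)$, uniformly in $\alpha'$. Comparing its values at $\hat\alpha(h)$ and at $\alpha$ gives $\hat\alpha(h)-\alpha=O_P(\varepsilon_h)$.

In particular, $\hat\alpha(T^{1/4})-\alpha=o_P(1/\log T)$. So, with probability tending to one, $\hat\jmath$ is within 1 of $\lfloor\log_2T/(2\beta+\alpha)\rfloor$. Each of these three non-random values of $j$ gives $\varepsilon_{2^j}\le CT^{-\beta/(2\beta+\alpha)}$. This proves the upper bound.

The lower bound is essentially that of Hall and Welsh [12], and we verify it for our class. Fix $\alpha\in(\alpha_0,\alpha_1)$, and put $x=T^{1/(2\beta+\alpha)}$ and $\varepsilon=\beta x^{-\beta}/2$. Define
$$
\bar G_0(t)=1\wedge t^{-\alpha},\qquad\bar G_1(t)=\bar G_0(t)\{1\wedge(t/x)^{-\varepsilon}\}.
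$$
For $1\le t\le x$, we have $1-(t/x)^\varepsilon\le\varepsilon\log(x/t)\le t^{-\beta}/2$. Hence $G_1\in\mathcal H$, with index $\alpha+\varepsilon$ and $c_{G_1}=x^\varepsilon\to1$. The Kullback divergence between the two samples of durations is
$$
nx^{-\alpha}\{\varepsilon/\alpha-\log(1+\varepsilon/\alpha)\}\le nx^{-\alpha}\varepsilon^2\le C .
$$
The normalizations under $G_0$ and $G_1$ are asymptotically equal, since $\varepsilon\log T\to0$. The two-point bound completes the proof. ∎

## 6. Concluding remarks

In the stable case, losing the matching between arrivals and departures does not change the rate at which $G$ or $\alpha$ can be estimated, for any input satisfying Assumption 1. In particular, the memory due to heavy-tailed durations can be measured separately from any memory or non-stationarity in the arrivals.

Several questions remain. Our procedures use the arrival times, so they do not apply when $X$ is only sampled at discrete times. The arrivals must not react to past departures, which excludes a finite number of ON/OFF sources. The estimator of $\alpha$ uses the parameters $\alpha_0$, $\beta$ and $R$ of the class. Theorem 4.1 and Proposition 4.2 leave open the case where $\alpha=1$ and the mean is infinite. Finally, we have not sought efficient constants. In view of Proposition 4.3, at high load these must depend strongly on the arrival pattern.

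## Appendix: Technical results

**Lemma A.1.** *Under Assumptions 1 and 2, $\tilde z-z\to0$ in probability.*

*Proof.* Put $z_*=\mathbb Ee^{-\eta}\ge e^{-\mu}$, so that $|z-z_*|\le e^{-\sqrt T}$. There are at least $\kappa T/(3L)$ intervals $(\tau_{jL},\tau_{(j+1)L}]$, and at most $\kappa T/(6L)$ of them are discarded. Thus $B\ge\kappa T/(6L)$. By (2.1), $n_i=A(J_i)$ lies in $[L,CL]$.

Write $J_i=(u_i,u_i']$ and $\int_{J_i}X=\Gamma_i+\Gamma_i'$, where $\Gamma_i$ is the contribution of the sessions started in $J_i$. We have $z_*\le\mathbb Ee^{-(\eta\wedge s)}\le z_*+e^{-s}$. Applying (2.2) at $u_i'$ and at $u_i$, respectively, gives
$$
z_*^{n_i}\le\gamma_i:=\mathbb Ee^{-\Gamma_i}\le Cz_*^{n_i},\qquad
\mathbb E\Gamma_i'\le K\int_0^{6L/\kappa}\rho(r)\,dr=o(L).
$$

Fix $\varepsilon>0$. On the one hand, $\mathbb E\Phi(z_*e^\varepsilon)\le Ce^{-\varepsilon L}\to0$. On the other hand, with $\chi_i=\mathbf 1_{\{\Gamma_i'\le\varepsilon L\}}$,
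$$
\Phi(z_*e^{-2\varepsilon})\ge e^{\varepsilon L}\,\frac1B\sum_i\chi_ie^{-\Gamma_i}/\gamma_i .
$$
The indicator $\chi_i$ depends only on sessions started by time $u_i$. Hence the variables $\chi_i(e^{-\Gamma_i}/\gamma_i-1)$ are martingale differences, and they are bounded by $e^{CL}$. Their average has variance at most $e^{2CL}/B\to0$. By Markov's inequality, $B^{-1}\sum_i\chi_i\to1$ in $L^1$.

Thus $\Phi(z_*e^\varepsilon)<1<\Phi(z_*e^{-2\varepsilon})$ with probability tending to one. Since $\Phi$ is decreasing, the lemma follows. ∎

**Lemma A.2.** *Under Assumptions 1 and 2, $\sup_{0\le x\le x_0}|\sum_{\tau\in I}Z_\tau(x)|=O_P(\sqrt T)$ for every fixed $x_0>0$.*

*Proof.* Constants may depend on $x_0$. For Borel sets $J\subset(0,x_0]$, put
$$
N_\tau(J)=(A+D)(\tau+J)+\mathbb P(\eta\in J),\qquad N=\sum_{\tau\in I}N_\tau,\qquad\nu=\mathbb EN/T .
$$
A given time lies in at most $C$ of the sets $\tau+(0,x_0]$. So $\nu$ has total mass at most $C$, and $N(J)$ is a sum of a non-negative constant and independent variables with values in $[0,C]$. Hence $\operatorname{var}N(J)\le CT\nu(J)$. By (3.3) and (3.4), for $J=(x,x']$,
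$$
|Z_\tau(x')-Z_\tau(x)|\le C(3/4)^{X(\tau)}N_\tau(J). \tag{A.1}
$$

For integers $r\ge r_0=\lceil x_0\rceil$, let $Z_\tau^{r}$ be obtained by deleting the sessions with $t_\ell>\tau+r$. Set $Z_\tau^{r_0-1}=0$, and note that $Z_\tau^r=Z_\tau$ for large $r$. Let $V_\tau^r$ be the increment of $Z_\tau^r-Z_\tau^{r-1}$ over $J$.

For $r>r_0$, passing from $r-1$ to $r$ multiplies the generating function by a factor that does not depend on $x$. At $w=0$, this factor is $1+O(e^{-r/2})$ on $|\zeta-z|\le z_0/2$. The proof of (A.1) therefore gives $|V_\tau^r|\le Ce^{-r/2}(3/4)^{X(\tau)}N_\tau(J)$. Since $N_\tau(J)\le X(\tau)+C$, we get $(V_\tau^r)^2\le Ce^{-r}N_\tau(J)$.

The variable $V_\tau^r$ depends only on sessions started by time $\tau+r$, and $\mathbb E[V_\tau^r\mid\mathcal F_\tau]=0$ by Lemma 3.2. Split $I$ into at most $Cr$ subsets whose points are more than $r$ apart. Along each subset, the $V_\tau^r$ are martingale differences. By Burkholder's inequality ([11], Theorem 2.10), their sum has fourth moment at most $Ce^{-2r}\mathbb EN(J)^2$. Minkowski's inequality, over the subsets and over $r$, yields
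$$
\mathbb E\Big(\sum_{\tau\in I}\{Z_\tau(x')-Z_\tau(x)\}\Big)^4\le CT^2\{\nu(J)+1/T\}^2. \tag{A.2}
$$

Choose $0=y_0<\dots<y_p=x_0$ with $p\le C\sqrt T$ and $\nu((y_{i-1},y_i))\le T^{-1/2}$. We use the following maximal inequality (Billingsley [2], Theorem 10.2). If $\mathbb E(\Sigma_j-\Sigma_i)^4\le(\sum_{i<l\le j}\omega_l)^2$ for all $i<j$, with $\omega_l\ge0$, then
$$
\mathbb P\Big(\max_j|\Sigma_j-\Sigma_0|\ge\lambda\Big)\le C\lambda^{-4}\Big(\sum_l\omega_l\Big)^2 .
$$
By (A.2), it applies to $\Sigma_j=\sum_\tau Z_\tau(y_j)$ with $\omega_l=CT\{\nu((y_{l-1},y_l])+1/T\}$. Together with Lemma 3.3 at $x=0$, this gives $\max_j|\Sigma_j|=O_P(\sqrt T)$.

By (A.1), the oscillation of $\sum_\tau Z_\tau$ on $[y_{i-1},y_i)$ is at most $CN((y_{i-1},y_i))$. The variables $N((y_{i-1},y_i))$ have means at most $\sqrt T$, and their variances sum to at most $CT$. Their maximum is therefore $O_P(\sqrt T)$. ∎

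**Lemma A.3.** *Under Assumption 1 and for $G\in\mathcal H$, the bound (5.3) holds.*

*Proof.* Put $\sigma^2=h^{1-\alpha}$, $s^2=Th^{-\alpha}$ and $\xi=Y-\mathbb EY$. Let $\Delta_\ell(y)$ be the vector with coordinates $\Delta_{\ell k}(y)=f_k(t_\ell+y)-f_k(t_\ell)$. At most four of them are non-zero, and each is at most $1\wedge(y/h)$ in modulus.

By (5.1) and (5.2), for $k\in\mathcal K^+$,
$$
\sum_\ell\mathbb E\Delta_{\ell k}(\eta)^2\le C\,\mathbb E\big[(h+\eta)\{1\wedge(\eta/h)\}^2\big]\le C\sigma^2 .
$$
Also $\mathbb E\{1\wedge(\eta/h)\}^2\le Ch^{-\alpha}$. Now $\xi=\sum_\ell\xi^\ell$, where the vectors $\xi^\ell=\Delta_\ell(\eta_\ell)-\mathbb E\Delta_\ell(\eta_\ell)$ are independent and bounded. Hence, for every vector $u$,
$$
\mathbb E\langle u,\xi\rangle^2\le C\sigma^2|u|^2,\qquad\mathbb E|\xi|^2=\sum_\ell\mathbb E|\xi^\ell|^2\le Cs^2. \tag{A.3}
$$

Let $Q(u,u')=\sum_{k\in\mathcal K}u_ku'_{k+r}$, a bilinear form of norm at most 1. We have $\mathbb EQ(\xi,\xi)=-\sum_{k\in\mathcal K}\sum_\ell p_{\ell k}p_{\ell,k+r}$. The diagonal part $\sum_\ell Q(\xi^\ell,\xi^\ell)$ has variance at most $\sum_\ell\mathbb E|\xi^\ell|^4\le Cs^2$. The off-diagonal part has second moment at most $2\,\mathbb EQ(\xi,\xi')^2\le C\sigma^2s^2$, where $\xi'$ is an independent copy of $\xi$. Thus $\operatorname{var}Q(\xi,\xi)\le Cs^2$.

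It remains to control the effect of replacing $\mathbb EY$ by $\hat\theta$. We claim that, for every non-random matrix $\Pi$ of norm at most 1,
$$
\mathbb E\sup_{\vartheta\in\Theta}|\langle\Pi\xi,\vartheta\rangle|\le Cs. \tag{A.4}
$$
Bound each squared Euclidean norm by the product of the $\ell^\infty$ and $\ell^1$ norms, and use (5.2). This gives, for almost every $y$,
$$
|\theta(y)|^2\le Cn(h+y)\{1\wedge(y/h)\}^2,\qquad|\theta'(y)|^2\le Cn(h+y)/h^2 .
$$
Hence $|\theta(y)||\theta'(y)|\le CTy/h$. The process $\Xi(y)=\langle\Pi\xi,\theta(y)\rangle$ is Lipschitz and vanishes at $0$. So, by (A.3),
$$
\mathbb E\sup_{y\le b}\Xi(y)^2\le2\int_0^b\|\Xi(y)\|_2\|\Xi'(y)\|_2\,dy\le Cs^2b^2 .
$$
For every $G'$ in the definition of $\Theta$,
$$
\Big|\int\Xi\,dG'\Big|\le\sup_{y\le1}|\Xi(y)|+2R\sum_{i\ge0}2^{-i\alpha_0}\sup_{y\le2^{i+1}}|\Xi(y)| .
$$
Since $\alpha_0>1$, this proves (A.4).

Put $e=\hat\theta-\mathbb EY$, a difference of two points of $\Theta$. The definition of $\hat\theta$ gives $|e|^2\le2\langle\xi,e\rangle$. Therefore
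$$
|\hat C_r+Q(\xi,\xi)|\le|Q(\xi,e)|+|Q(e,\xi)|+2\langle\xi,e\rangle .
$$
By (A.4), each term on the right has expectation at most $Cs$. Combining this with the variance bound for $Q(\xi,\xi)$ proves (5.3). ∎
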